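# Parameter recovery in two-component contamination mixtures: arbitrary baselines and optimal dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent variables with law $(1-\lambda)\phi+\lambda\phi(\cdot-\mu)$ on $\mathbb R^d$, where the baseline $\phi$ is known. Gadat, Kahn, Marteau and Maugis-Rabusseau estimated $\mu$ and $\lambda$ with weighted quadratic risks of order $\log^2 n/n$, for a smooth density, a bounded shift and a fixed dimension. We obtain $d/n$ for the shift and $d^{2/3}/n$ for the proportion. These bounds hold for every probability measure $\phi$ and every $(\lambda,\mu)$, with universal constants, once lengths are divided by a scale of $\phi$ and truncated at one. Both are optimal. For the Gaussian and other regular product baselines with finite variance, we determine the minimax risks up to constants as functions of $n$, $d$, $\lambda$ and $\|\mu\|\le M$.

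**Keywords:** contamination mixture, minimax rate, high dimension, optimal transport, Fisher information.

## 1. Introduction

The parameters of a finite mixture become hard to estimate when two components merge or when a weight vanishes. For smooth kernels on compact parameter sets, the resulting rates were studied by Chen [4], Heinrich and Kahn [12], and Wei, Mukherjee and Nguyen [19]. Their minimum distance estimators lose no logarithmic factor. For Gaussian location mixtures, Doss, Wu, Yang and Zhou [9] found how the Wasserstein risk depends on the dimension.

We consider the contamination model
$$
P_{\lambda,\mu}=(1-\lambda)\phi+\lambda\phi_\mu,\qquad \phi_\mu=\phi(\cdot-\mu),
$$
in which $\phi$ is known and $(\lambda,\mu)\in(0,1]\times\mathbb R^d$ may vary with $n$. Gadat, Kahn, Marteau and Maugis-Rabusseau [11, Theorems 3.1 and 3.2] proved that an $\mathbb L^2$ contrast estimator satisfies
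$$
\lambda^2\|\mu\|^2\,\mathbb E\|\hat\mu-\mu\|^2\lesssim\frac{\log^2n}{n},
\qquad
\|\mu\|^4\,\mathbb E(\hat\lambda-\lambda)^2\lesssim\frac{\log^2n}{n}. \tag{1.1}
$$
They assume that $\phi$ is a $\mathcal C^3$ density with a suitably integrable Lipschitz envelope, and that $\mu$ lies in a known cube. The second bound also requires $\lambda\|\mu\|^2\gg \log n/\sqrt n$ and $\lambda$ bounded away from one. The constants depend on $\phi$, the cube and $d$ in an unspecified way. Their lower bounds are of order $1/n$.

Do, Nguyen, Nguyen and Ho [7] treated more general deviated models by maximum likelihood, at the rate $\sqrt{\log n/n}$ for the unsquared losses. They also work with smooth kernels, compact parameter sets and a fixed dimension. For a Gaussian baseline, Cai, Jin and Low [3] studied sparse contamination on the line. Laurent, Marteau and Maugis-Rabusseau [14] found the detection threshold $\lambda\|\mu\|\asymp d^{1/4}/\sqrt n$ for bounded shifts. Dimension-dependent local rates for the mean of a symmetric Gaussian mixture with known weights appear in [20, 21].

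We remove the logarithms and all the assumptions from (1.1), and we find the exact role of the dimension. Every probability measure $\phi$ has a scale $\sigma$, defined in (2.1). With $r=(\|\mu\|/\sigma)\wedge1$, our estimators satisfy
$$
\lambda^2r^2\,\mathbb E\Big[\frac{\|\hat\mu_n-\mu\|^2}{\sigma^2}\wedge1\Big]\le C\,\frac{1+dr^2}{n},
\qquad
r^4\,\mathbb E(\hat\lambda_n-\lambda)^2\le C\,\frac{(1+dr^2)^{2/3}}{n}, \tag{1.2}
$$
where $C$ is universal. The baseline needs neither a density nor a moment, and $\mu$ is unrestricted. The second inequality follows from a finer bound, valid at each $(\lambda,\|\mu\|)$, and we prove matching local lower bounds. To our knowledge, the exponent $2/3$ is new even for a Gaussian baseline.

Section 2 solves the problem along a given direction. Section 3 chooses the directions and states the upper bounds. Lower bounds are given in Section 4, and Section 5 discusses the results. The upper bounds are proved in Section 6, using the technical results of Appendix A. Appendix B contains an inequality for the Fisher information, from which the main lower bound is derived in Appendix C.

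**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_2$ for the norm of $\mathbb L^2([0,1])$. The truncated norm $|x|_*=\|x\|\wedge1$ is subadditive. We set $\mathrm{cl}(y)=(-2)\vee(y\wedge2)$, and $\gamma$ is the standard Gaussian law. A measure is identified with its density when it has one. The positive constants $c,C$ may change from line to line. They are universal, except in Section 4.1 and Appendices C.1 and C.2, where they depend on $(\varphi,M)$ only. The symbol $\asymp$ means equality up to such constants.

## 2. A preliminary result on one-dimensional projections

### 2.1. Statistical setting and scale of the baseline

Let $\phi$ be any Borel probability measure on $\mathbb R^d$, with characteristic function $\Phi$. We observe
$$
X_j=Z_j+\xi_j\mu,\qquad 1\le j\le n,
$$
where the $Z_j\sim\phi$ and the $\xi_j\sim\mathrm{Bernoulli}(\lambda)$ are all independent. We call $\sigma>0$ a *scale* of $\phi$ if
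$$
|\Phi(t)|\ge1/2\quad\text{whenever }\|t\|\le1/\sigma. \tag{2.1}
$$
A scale exists because $\Phi$ is continuous, and any larger number is again a scale. If the covariance of $\phi$ is at most $\sigma^2I$, then $\sigma$ is a scale, since $\cos y\ge1-y^2/2$. The isotropic Cauchy law has scale $1/\log2$ in every dimension.

We describe the estimators for $\sigma=1$. In general, one divides the data by $\sigma$ and multiplies the estimated shift by $\sigma$. Let $n\ge2$ and $m=\lfloor n/2\rfloor$. The first $m$ observations will select a direction, and the next $m$ will be projected on it.

### 2.2. Estimation along a given direction

Fix a unit vector $u$ and let $h=\langle u,\mu\rangle$. For $t\in[0,1]$, the statistic
$$
\hat g_u(t)=\frac1m\sum_{j=m+1}^{2m}\frac{e^{it\langle u,X_j\rangle}}{\Phi(tu)}-1
$$
has mean $g_{\lambda,h}(t)=\lambda(e^{ith}-1)$. The identity $|g_{\lambda,h}|^2=-2\lambda\operatorname{Re}g_{\lambda,h}$ suggests the estimator
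$$
\hat\lambda(u)=1\wedge\frac{\|\hat g_u\|_2^2}{\big(-2\int_0^1\operatorname{Re}\hat g_u\big)\vee m^{-1/2}}. \tag{2.2}
$$
To estimate $h$, enumerate the rational pairs $(\lambda',h')\in[0,1]\times\mathbb R$. Select the first pair for which $\|\hat g_u-g_{\lambda',h'}\|_2$ is within $m^{-1/2}$ of its infimum, and put $\hat h(u)=h'$.

**Proposition 2.1.** *If $\phi$ has scale $1$, then for all $(\lambda,\mu)$ and every unit vector $u$,*
$$
\lambda^2|h|_*^2\,\mathbb E|\hat h(u)-h|_*^2\le\frac Cn,
\qquad
\mathbb E(\hat\lambda(u)-\lambda)^2\le C\Big(\lambda^2\wedge\frac1{n|h|_*^4}\Big)+\frac Cn .
$$

Fourier contrasts for mixtures were used in [2], and dimension reduction by sample splitting in [9]. In the proof, a Prony-type identity takes the place of the refined Cauchy–Schwarz inequality of [11].

## 3. Estimation of the parameter $(\lambda,\mu)$

### 3.1. Choice of the directions

**The shift.** We look for a line whose orthogonal complement shows no contamination, using a projection distance in the spirit of [8]. Let $\mathbb P_m$ be the empirical law of $X_1,\dots,X_m$, and set
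$$
T(u)=\sup_{x\in\mathbb R}\Big|\int\mathrm{cl}(\langle u,y\rangle-x)\,d(\mathbb P_m-\phi)(y)\Big|,
\qquad S=\max_{\|u\|\le1}T(u).
$$
The function $T$ is continuous. Let $\hat v$ be a measurable minimizer, on the unit sphere, of the continuous function $v\mapsto\max_{\|u\|\le1}T(u-\langle u,v\rangle v)$. With a universal constant $K$ fixed in Section 6.2, define
$$
\hat\mu_n=\hat h(\hat v)\,\hat v\;\mathbf 1\{S>K\sqrt{d/m}\}.
$$

**The proportion.** Here we need a direction that keeps some correlation with $\mu$ even when $n\ll d$. McCann's theorem [15] states that an absolutely continuous probability on $\mathbb R^d$ is pushed to any other probability by the gradient of a convex function. It requires no moment. Let $\nabla\Psi$ be such a map from $\phi*\gamma$ to $\gamma$, and set
$$
\psi(x)=\int\nabla\Psi(x+y)\,d\gamma(y),\qquad
\bar\psi=\frac1m\sum_{j=1}^m\psi(X_j),\qquad
\hat u=\frac{\bar\psi}{\|\bar\psi\|}.
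$$
If $\bar\psi=0$, take any fixed unit vector for $\hat u$. Our estimator is $\hat\lambda_n=\hat\lambda(\hat u)$.

When $\phi=\gamma$, the vector $\hat u$ is the direction of the sample mean. In general, $\psi$ is a smoothed transport rank [5]. Efficiency bounds for such ranks are known for several families, including product and elliptical laws [6]. Lemma A.3 gives a nonasymptotic counterpart for every $\phi$.

### 3.2. Rates of convergence

In both theorems, $\phi$ is any probability measure on $\mathbb R^d$ with scale $\sigma$. We take $n\ge2$, $\lambda\in(0,1]$ and $\mu\ne0$, and write $R=\|\mu\|/\sigma$ and $r=R\wedge1$.

**Theorem 3.1.** *For a universal constant $C$,*
$$
\mathbb E\Big[\frac{\|\hat\mu_n-\mu\|^2}{\sigma^2}\wedge1\Big]\le C\,\frac{1+dr^2}{n\lambda^2r^2}.
$$

**Theorem 3.2.** *For a universal constant $C$,*
$$
\mathbb E(\hat\lambda_n-\lambda)^2\le C\min\Big\{\lambda^2+\frac1n,\ \frac1{nr^4}\Big(1+\frac d{n\lambda^2R^2}\Big)^2\Big\}. \tag{3.1}
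$$
*In particular, $r^4\,\mathbb E(\hat\lambda_n-\lambda)^2\le C(1+dr^2)^{2/3}/n$.*

**Remark 3.1.** The loss in Theorem 3.1 must be truncated when $\mu$ is unrestricted, because no observation is shifted with probability $(1-\lambda)^n$. Suppose instead that $\mu$ lies in a known compact convex set containing $0$. Choose $\sigma$ at least as large as its diameter, and project $\hat\mu_n$ on it. All truncations are then inactive. Thus **both bounds in (1.1) hold with $1/n$ in place of $\log^2n/n$, for every $\phi$, on the whole of $(0,1]\times[-M,M]^d$.**

## 4. Lower bounds

### 4.1. Bounded contamination

Fix $M>0$. For $\ell\in(0,1]$ and $\rho\in(0,M]$, let
$$
\Theta(\ell,\rho)=\{(\lambda,\mu):\ \ell/2\le\lambda\le\ell,\ \ \rho/2\le\|\mu\|\le\rho\}.
$$

**Assumption $(\mathbf H_R)$.** *We have $\phi=\varphi^{\otimes d}$, where $\varphi$ is a positive $\mathcal C^2$ density on $\mathbb R$ such that*
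$$
\int\frac{\bar\varphi^2}{\varphi}<\infty,\qquad
\bar\varphi(x)=\sup_{|a|\le M}(\varphi+|\varphi'|+|\varphi''|)(x-a).
$$

This holds for the logistic and Student densities, where $\bar\varphi\le C\varphi$. It also holds for the Gaussian and skew Gaussian densities, where $\bar\varphi(x)\le Ce^{C|x|}\varphi(x)$.

**Theorem 4.1.** *Assume $(\mathbf H_R)$. There is $c=c(\varphi,M)>0$ such that, for all $n\ge2$, $d\ge1$, $\ell\in(0,1]$ and $\rho\in(0,M]$,*
$$
\inf_{\hat\mu}\sup_{\Theta(\ell,\rho)}\mathbb E\|\hat\mu-\mu\|^2\ge c\min\Big\{\rho^2,\ \frac{1+d\rho^2}{n\ell^2\rho^2}\Big\}, \tag{4.1}
$$
$$
\inf_{\hat\lambda}\sup_{\Theta(\ell,\rho)}\mathbb E(\hat\lambda-\lambda)^2\ge c\min\Big\{\ell^2,\ \frac1{n\rho^4}\Big(1+\frac d{n\ell^2\rho^2}\Big)^2\Big\}. \tag{4.2}
$$
*If $\varphi$ has finite variance, the reverse inequalities hold with a constant $C(\varphi,M)$.*

The lower bounds extend to $\phi*\nu$ for every probability $\nu$, since one can always add independent noise to the data.

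**Corollary 4.2.** *Assume $(\mathbf H_R)$ and that $\varphi$ has finite variance. With suprema over $0<\lambda\le1$ and $\|\mu\|\le M$,*
$$
\inf_{\hat\mu}\sup\ \lambda^2\|\mu\|^2\,\mathbb E\|\hat\mu-\mu\|^2\asymp1\wedge\frac dn,
\qquad
\inf_{\hat\lambda}\sup\ \|\mu\|^4\,\mathbb E(\hat\lambda-\lambda)^2\asymp1\wedge\frac{d^{2/3}}n .
$$

### 4.2. Distant contamination

Without information on the tails of $\phi$, a large shift need not be easier to estimate.

**Proposition 4.3.** *For every $\mu_0\in\mathbb R^d$ there is a density $\phi$ with scale $1$ and the following property. For all $n$ and $\ell\in(0,1]$, with suprema over $\ell/2\le\lambda\le\ell$ and $\|\mu-\mu_0\|\le1/2$,*
$$
\inf_{\hat\mu}\sup\mathbb E|\hat\mu-\mu|_*^2\ge c\Big(1\wedge\frac d{n\ell^2}\Big),
\qquad
\inf_{\hat\lambda}\sup\mathbb E(\hat\lambda-\lambda)^2\ge c\Big(\ell^2\wedge\frac1n\Big),
$$
*where $c>0$ is universal.*

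## 5. Discussion

### 5.1. Three sample sizes

Let $\phi=\gamma$, and let $\lambda$ and $\|\mu\|$ be of order one. The contamination can be detected once $n\gg d^{1/2}$ [14]. By Theorem 4.1, its proportion can be estimated consistently exactly when $n\gg d^{2/3}$, and its location exactly when $n\gg d$.

The middle exponent has a simple explanation. For $n\le d$, the sample mean has correlation about $\sqrt{n/d}$ with $\mu$. Projecting on it leaves a shift $h\approx\sqrt{n/d}$, and the one-dimensional risk $1/(nh^4)$ becomes $d^2/n^3$. Inequality (4.2) shows that no other use of the data does better. In regression, a similar gap between a scalar feature and the underlying vector was studied in [13].

### 5.2. Scope of the optimality

The bounds (1.2) are optimal over the class of baselines with a given scale. For bounded shifts, they are also optimal for each baseline covered by Corollary 4.2. A particular irregular baseline, such as a Dirac mass, may allow faster rates.

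Two questions on the role of $d$ are not settled here. We do not claim that (3.1) is sharp when $R$ and $d$ both diverge. Also, a product of Cauchy laws has scale of order $\sqrt d$, so for this baseline our bounds match only in fixed dimension. Finally, we make no claim that $\hat v$ can be computed efficiently.

## 6. Proofs of the upper bounds

Throughout this section $\sigma=1$ and $\mu=Rv$ with $\|v\|=1$.

### 6.1. Proof of Proposition 2.1

Put $g=g_{\lambda,h}$, $\eta=m^{-1/2}$ and $\zeta=\|\hat g_u-g\|_2/\eta$. The summands defining $\hat g_u(t)$ have modulus at most $2$. The inequalities of Jensen and Hoeffding therefore give
$$
\mathbb E\zeta^6\le m^3\int_0^1\mathbb E|\hat g_u(t)-g(t)|^6dt\le C.
$$

*The shift.* Let $(\lambda',h')$ be the selected pair and $D=g-g_{\lambda',h'}$. Rational pairs approximate $(\lambda,h)$, so $\|D\|_2\le(2\zeta+1)\eta$. Direct expansion gives
$$
D(2t)-(1+e^{ith'})D(t)=\lambda(e^{ith}-1)(e^{ith}-e^{ith'}).
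$$
The left side has norm at most $3\|D\|_2$ in $\mathbb L^2([0,1/2])$. Lemma A.2 yields $\lambda|h|_*|h-h'|_*\le C(1+\zeta)\eta$, which proves the first bound.

*The proportion.* Let $\kappa=\int_0^1|e^{ith}-1|^2dt$. By Lemma A.2, $c|h|_*^2\le\kappa\le4$. We have $\|g\|_2^2=\lambda^2\kappa$ and $-2\int_0^1\operatorname{Re}g=\lambda\kappa$. If $B$ is the denominator in (2.2), it follows that
$$
\big|\|\hat g_u\|_2^2-\lambda^2\kappa\big|\le4\lambda\zeta\eta+\zeta^2\eta^2,
\qquad |B-\lambda\kappa|\le(2\zeta+1)\eta .
$$
Since $B\ge\eta$, the second inequality implies $\lambda\kappa\vee\eta\le2(1+\zeta)B$. Hence
$$
|\hat\lambda(u)-\lambda|
\le\frac{\big|\|\hat g_u\|_2^2-\lambda B\big|}{B}
\le12(1+\zeta)^3\frac{\eta(\lambda+\eta)}{\lambda\kappa\vee\eta}
\le12(1+\zeta)^3\Big[\Big(\lambda\wedge\frac\eta\kappa\Big)+\eta\Big].
$$
Squaring and taking expectations proves the second bound. $\square$

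### 6.2. Proof of Theorem 3.1

For a finite signed measure $\nu$, let $N_u(\nu)=\sup_x|\int\mathrm{cl}(\langle u,y\rangle-x)\,d\nu(y)|$. Put $\Delta=\sup_{\|u\|\le1}N_u(\mathbb P_m-P_{\lambda,\mu})$. Since $N_u$ is a seminorm,
$$
|T(u)-\lambda N_u(\phi_\mu-\phi)|\le\Delta\qquad(\|u\|\le1). \tag{6.1}
$$
Lemma A.1 and (A.1) give, with $p=1/100$,
$$
N_u(\phi_\mu-\phi)\le4|\langle u,\mu\rangle|_*\ \text{ for all }u,
\qquad
N_u(\phi_\mu-\phi)\ge p|\langle u,\mu\rangle|_*\ \text{ if }\|u\|=1. \tag{6.2}
$$

We have $\mathrm{cl}(y)=-2+\int_{-2}^2\mathbf 1\{y>z\}dz$. Thus $\Delta$ is at most four times the uniform deviation of $\mathbb P_m$ over half-spaces. The expected uniform deviation over a class of VC dimension $k$ is at most $C\sqrt{k/m}$ [18, Section 8.3], and here $k=d+1$. Moreover, changing one observation changes $\Delta$ by at most $4/m$. Using the Efron–Stein inequality [1] for the variance, we obtain
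$$
\mathbb E\Delta\le C_0\sqrt{d/m},\qquad\operatorname{Var}\Delta\le8/m,\qquad \mathbb E\Delta^2\le Cd/m. \tag{6.3}
$$
We take $K=2C_0(1+16/p)$ and write $\tau=K\sqrt{d/m}$.

Let $h=\langle\hat v,\mu\rangle$ and $\mu_\perp=\mu-h\hat v$. By (6.1) and (6.2), the criterion defining $\hat v$ is at most $\Delta$ at $v$, hence also at $\hat v$. Applying the same inequalities to the directions of $\mu_\perp$ and of $\mu$ gives
$$
p\lambda|\mu_\perp|_*\le2\Delta,\qquad p\lambda r-\Delta\le S\le4\lambda r+\Delta. \tag{6.4}
$$
We split the risk over three events, all determined by the first $m$ observations.

*The event $\{S\le\tau\}$.* Here $\hat\mu_n=0$, so $|\hat\mu_n-\mu|_*=r\le(\tau+\Delta)/(p\lambda)$. The contribution to the risk is at most $Cd/(n\lambda^2)$.

*The event $\{S>\tau,\ \Delta\le p\lambda r/4\}$.* By (6.4), $|\mu_\perp|_*\le r/2$, and so $|h|_*\ge r/2$. Also
$$
|\hat\mu_n-\mu|_*\le|\hat h(\hat v)-h|_*+\frac{2\Delta}{p\lambda}.
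$$
Apply Proposition 2.1 conditionally on the first $m$ observations. The contribution is at most $C/(n\lambda^2r^2)+Cd/(n\lambda^2)$.

*The event $\{S>\tau,\ \Delta>p\lambda r/4\}$.* By (6.4), $\tau<(1+16/p)\Delta$, so $\Delta>2\mathbb E\Delta$. It follows that $\Delta-\mathbb E\Delta>p\lambda r/8$. By (6.3) and Chebyshev's inequality, this event has probability at most $C/(n\lambda^2r^2)$. The loss is at most one.

Adding the three contributions proves the theorem. $\square$

### 6.3. Proof of Theorem 3.2

Let $h=\langle\hat u,\mu\rangle$. Conditioning on the first $m$ observations, Proposition 2.1 gives
$$
\mathbb E(\hat\lambda_n-\lambda)^2\le C\,\mathbb E\Big[\lambda^2\wedge\frac1{n|h|_*^4}\Big]+\frac Cn. \tag{6.5}
$$
This proves the first bound in (3.1), and also the second when $n\lambda^2\le1$. Assume now that $n\lambda^2>1$.

By Lemma A.3(i),
$$
\langle v,\bar\psi\rangle\ge\frac1m\sum_{j=1}^m\langle v,\psi(Z_j+\xi_jrv)\rangle .
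$$
By Lemma A.3(iii), the right side has mean at least $c_1\lambda r$ and variance at most $3/m$. Therefore the event $\mathcal A=\{\langle v,\bar\psi\rangle\ge c_1\lambda r/2\}$ satisfies
$$
\lambda^2\,\mathbb P(\mathcal A^c)\le\frac C{nr^2}. \tag{6.6}
$$

For i.i.d. centered vectors $V_j$, expanding the fourth power gives $\mathbb E\|\sum_{j\le m}V_j\|^4\le3m^2\mathbb E\|V_1\|^4$. With Lemma A.3(ii), this yields
$$
\mathbb E\|\bar\psi\|^4\le C\Big(\lambda^4R^4+\frac{(d+R^2)^2}{n^2}\Big).
$$
On $\mathcal A$ we have $h\ge c_1\lambda rR/(2\|\bar\psi\|)$. Since $n\lambda^2>1$,
$$
\mathbb E\big[|h|_*^{-4}\mathbf 1_{\mathcal A}\big]
\le1+\frac{C\,\mathbb E\|\bar\psi\|^4}{\lambda^4r^4R^4}
\le\frac C{r^4}\Big(1+\frac d{n\lambda^2R^2}\Big)^2 .
$$
Together with (6.5) and (6.6), this proves (3.1).

For the last assertion, put $y=n\lambda^2r^2$. Since $R\ge r$, (3.1) implies
$$
nr^4\,\mathbb E(\hat\lambda_n-\lambda)^2\le C\min\{1+r^2y,\ (1+d/y)^2\}.
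$$
Use the first term if $y\le(d/r)^{2/3}$, and the second otherwise. In both cases the bound is at most $C(1+dr^2)^{2/3}$. $\square$

## Appendix A. Technical results

### A.1. Elementary bounds

The increment $\mathrm{cl}(y+h)-\mathrm{cl}(y)$ is zero or has the sign of $h$, and
$$
|h|_*\mathbf 1\{|y|\le1\}\le|\mathrm{cl}(y+h)-\mathrm{cl}(y)|\le4|h|_* . \tag{A.1}
$$
For a nonnegative random variable $V$,
$$
\mathbb Ee^V\le e^b\ \Longrightarrow\ \mathbb EV^2\le(b+\sqrt2)^2, \tag{A.2}
$$
because $\mathbb P(V>b+x)\le e^{-x}$. The next lemma is a classical estimate for concentration functions; see [10].

**Lemma A.1.** *Suppose the characteristic function of a real variable $Y$ has modulus at least $1/4$ on $[-1,1]$. Then $\mathbb P(|Y-x|\le1)\ge p=1/100$ for some $x$.*

*Proof.* The function $F(y)=\int_{-1}^1(1-|t|)e^{ity}dt$ satisfies $0\le F(y)\le1\wedge4y^{-2}$. If $Y'$ is an independent copy of $Y$, the hypothesis gives $\mathbb EF(Y-Y')\ge1/16$. The suprema of $F$ over the intervals $[2k-1,2k+1]$, $k\in\mathbb Z$, have sum at most $3+8\sum_{k\ge2}(2k-1)^{-2}<5$. Conditioning on $Y'$ gives $\sup_x\mathbb P(|Y-x|\le1)\ge1/80$. $\square$

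**Lemma A.2.** *For all real $a,a'$,*
$$
\int_0^{1/2}|e^{ita}-1|^2dt\ge c|a|_*^2,\qquad
\int_0^{1/2}|e^{ita}-1|^2|e^{ita'}-1|^2dt\ge c|a|_*^2|a'|_*^2 .
$$

*Proof.* For $a\ne0$, let $E_a$ be the set of $t\in[0,1/2]$ with $\operatorname{dist}(ta,2\pi\mathbb Z)<|a|_*/16$. Covering $[0,|a|/2]$ by intervals $[k\pi,(k+1)\pi]$ shows that its measure is at most
$$
\frac{|a|_*}{16|a|}\Big(1+\frac{|a|}{2\pi}\Big)\le\frac18 .
$$
Outside $E_a$ we have $|e^{ita}-1|\ge|a|_*/(8\pi)$. The complement of $E_a\cup E_{a'}$ in $[0,1/2]$ has measure at least $1/4$, and both bounds follow. $\square$

### A.2. The transport score

**Lemma A.3.** *Let $\phi$ have scale $1$, let $Z\sim\phi$, let $v$ be a unit vector and let $R\ge0$. Then $\psi$ is finite everywhere, and:*

(i) *$\mathbb E\psi(Z)=0$, and $t\mapsto\langle v,\psi(x+tv)\rangle$ is nondecreasing for every $x$.*

(ii) *$\|\mathbb E\psi(Z+Rv)\|\le\sqrt2R$ and $\mathbb E\|\psi(Z+Rv)\|^4\le C(d+R^2)^2$.*

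(iii) *If $R\le1$, then $\mathbb E\langle v,\psi(Z+Rv)\rangle^2\le3$ and $\mathbb E\langle v,\psi(Z+Rv)\rangle\ge c_1R$, where $c_1=p^2/8$.*

*Proof.* Let $G\sim\gamma$ be independent of $Z$. Set
$$
W=Z+G,\qquad Y=\nabla\Psi(W)\sim\gamma,\qquad Y_R=\nabla\Psi(W+Rv).
$$
Both $W$ and $Y$ have positive densities. Hence $\Psi$ and its Legendre transform $\Psi^*$ are finite everywhere and differentiable almost everywhere. Moreover, $W=\nabla\Psi^*(Y)$ almost surely.

For $F\ge0$, a Gaussian change of measure and the Cauchy–Schwarz inequality give
$$
\mathbb EF(Y_R)=\mathbb E\big[F(Y)e^{R\langle v,G\rangle-R^2/2}\big]\le e^{R^2/2}\big(\mathbb EF(Y)^2\big)^{1/2}. \tag{A.3}
$$
Since $\mathbb E\|\nabla\Psi(x_0+G)\|^2<\infty$ for some $x_0$, the same argument shows that $\psi(x)$ is finite for all $x$. We have $\psi(Z+Rv)=\mathbb E[Y_R\mid Z]$. Assertion (i) follows from $\mathbb EY=0$ and the monotonicity of $\nabla\Psi$.

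*Upper bounds.* By Jensen's inequality, it suffices to bound the moments of $Y_R$. We apply (A.3) three times.

- For $F(y)=e^{a\langle u,y\rangle}$ with $\|u\|=1$ and $a>0$, we get $a\,\mathbb E\langle u,Y_R\rangle\le R^2/2+a^2$. Optimizing in $a$ gives $\|\mathbb EY_R\|\le\sqrt2R$.
- For $F(y)=e^{\|y\|^2/8}$, we get $\mathbb Ee^{\|Y_R\|^2/8}\le e^{R^2/2}2^{d/4}$. The fourth moment bound follows from (A.2).
- For $F(y)=\langle v,y\rangle^2$ and $R\le1$, we get $\mathbb E\langle v,Y_R\rangle^2\le\sqrt{3e}<3$.

*Lower bound.* Let $0<R\le1$ and $a=pR/4$. Define
$$
W'=\nabla\Psi^*(Y+av),\qquad\delta=\langle v,W'-W\rangle .
$$
Monotonicity gives $\delta\ge0$ and $\langle v,Y_R-Y\rangle\ge0$. Since $Y+av$ is a subgradient of $\Psi$ at $W'$, convexity gives
$$
\begin{aligned}
\Psi(W')&\ge\Psi(W)+\langle Y,W'-W\rangle,\\
\Psi(W+Rv)&\ge\Psi(W')+\langle Y+av,\,W+Rv-W'\rangle,\\
\Psi(W)&\ge\Psi(W+Rv)-R\langle Y_R,v\rangle .
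\end{aligned}
$$
Adding these inequalities yields $R\langle v,Y_R-Y\rangle\ge a(R-\delta)$. The left side is nonnegative and $R\le1$, so
$$
R\langle v,Y_R-Y\rangle\ge a\,(R-|\delta|_*)_+ . \tag{A.4}
$$

The characteristic function of $\langle v,W\rangle$ has modulus at least $e^{-1/2}/2>1/4$ on $[-1,1]$. By Lemma A.1, some event $E=\{|\langle v,W\rangle-x|\le1\}$ has probability at least $p$. The variables $W$ and $W'$ are the images of $Y$ and $Y+av$ under the same map. By Pinsker's inequality, their laws are within total variation distance $a/2$. Using (A.1), we get
$$
\mathbb E\big[|\delta|_*\mathbf 1_E\big]\le\mathbb E\,\mathrm{cl}(\langle v,W'\rangle-x)-\mathbb E\,\mathrm{cl}(\langle v,W\rangle-x)\le2a .
$$
Taking expectations in (A.4), and keeping only $E$ on the right, gives
$$
\mathbb E\langle v,Y_R\rangle\ge\frac aR(pR-2a)=\frac{p^2R}8. \qquad\square
$$

## Appendix B. An inequality for the Fisher information

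The lower bound (4.2) compares two mixtures over the direction of $\mu$. Both may be far from $\phi^{\otimes n}$, so comparing each of them with this null law is not enough. We bound the Fisher information along a path between them instead.

Let $U$ take finitely many values. For each value $u$, let $f_u$ be a positive density, and let $\dot f_u$ satisfy $\int\dot f_u=0$ and $\int\dot f_u^2/f_u<\infty$. Given $U$, let $X_1,X_2,\dots$ be i.i.d. with density $f_U$. Put $a_j=(\dot f_U/f_U)(X_j)$, let $\mathcal F_k$ be generated by $X_1,\dots,X_k$, and define
$$
J_k=\mathbb E\Big[\Big(\sum_{j\le k}\mathbb E[a_j\mid\mathcal F_k]\Big)^2\Big],
\qquad
\beta_k=\mathbb E\big[\mathbb E[a_1\mid\mathcal F_k]^2\big].
$$

**Lemma B.1.** *For every $n\ge1$, we have $J_n\le4n\beta_{2n}$.*

The proof removes correlations by averaging over the number of observations, an idea related to the pinning argument of Montanari [16].

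*Proof.* Since $\mathbb E[a_{k+1}\mid U,\mathcal F_k]=0$, the sums defining $J_k$ form a martingale. Hence $J_k$ is nondecreasing, as is $\beta_k$.

Fix $k\ge2$. Let $\mathcal F^{(j)}$ be generated by the first $k$ observations except $X_j$, and set
$$
B_j=\mathbb E[a_j\mid\mathcal F_k],\qquad
A_1=\mathbb E[a_1\mid\mathcal F^{(2)}],\qquad
A_2=\mathbb E[a_2\mid\mathcal F^{(1)}].
$$
We have $\mathbb E[B_j\mid\mathcal F^{(j)}]=0$, so $\mathbb E[A_1B_2]=\mathbb E[A_2B_1]=0$. Given $(U,X_3,\dots,X_k)$, the variables $A_1$ and $A_2$ are i.i.d., so $\mathbb E[A_1A_2]\ge0$. By exchangeability, $\mathbb E(B_j-A_j)^2=\beta_k-\beta_{k-1}$ for $j=1,2$. Therefore
$$
\mathbb E[B_1B_2]\le\mathbb E[(B_1-A_1)(B_2-A_2)]\le\beta_k-\beta_{k-1}.
$$
Expanding $J_k$ now gives
$$
\frac{J_k}{k(k-1)}\le\frac{\beta_k}{k-1}+\beta_k-\beta_{k-1}.
$$
Summing over $n<k\le2n$ and using monotonicity yields $J_n/(2n)\le2\beta_{2n}$. $\square$

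## Appendix C. Proofs of the lower bounds

We use two standard facts [17, Chapter 2]. Let $\mathcal U=\{\pm d^{-1/2}\}^d$.

- *Le Cam's method.* Suppose a real functional is constant under each of two priors, and the two values are at distance $\delta$. If the two laws of the sample are within total variation distance $1/2$, the minimax quadratic risk is at least $\delta^2/16$.
- *Assouad's method.* Consider the shifts $\mu_0+\epsilon u$, $u\in\mathcal U$. If changing one coordinate of $u$ moves the law of the sample by at most $1/2$ in total variation, the minimax quadratic risk is at least $\epsilon^2/4$.

### C.1. Correlation of two translates

**Lemma C.1.** *Under $(\mathbf H_R)$, we have $\int\phi_\mu^2/\phi\le e^{C\|\mu\|^2}$ for $\|\mu\|\le M$. Moreover, for $u,u'\in\mathcal U$ and $t,t'\in[0,M]$,*
$$
\Big|\int\frac{\partial_t^2\phi_{tu}\ \partial_{t'}^2\phi_{t'u'}}{\phi}\Big|\le C\Big(\langle u,u'\rangle^2+\frac1d\Big).
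$$

*Proof.* On $[-M,M]^2$, let
$$
\Lambda(a,a')=\log\int\frac{\varphi(x-a)\varphi(x-a')}{\varphi(x)}\,dx .
$$
Subscripts will denote orders of differentiation. By domination, $\Lambda_{ij}$ exists and is continuous, hence bounded, for $i,j\le2$. The function $\Lambda$ vanishes on both axes. With $I_0=\Lambda_{11}(0,0)$, integration from the axes gives
$$
|\Lambda|\le C|aa'|,\quad
\Lambda_{11}=I_0+O(|a|+|a'|),\quad
\Lambda_{10}=I_0a'+O(a^2+a'^2),\quad
\Lambda_{20}=O(|a'|),
$$
together with the symmetric estimates. The first of these proves the first assertion.

The integral in the second assertion equals $\partial_t^2\partial_{t'}^2e^{L}$, where $L(t,t')=\sum_j\Lambda(tu_j,t'u_j')$. With $q=\langle u,u'\rangle$, we have $|L|\le C$ and
$$
L_{10}=I_0t'q+O(d^{-1/2}),\quad
L_{11}=I_0q+O(d^{-1/2}),\quad
|L_{20}|+|L_{21}|\le Cd^{-1/2},\quad
|L_{22}|\le\frac Cd,
$$
again with the symmetric estimates. Now $e^{-L}\partial_t^2\partial_{t'}^2e^L$ is the sum of $L_{22}$ and of finitely many products of at least two of the other derivatives. Each factor in these products is $O(|q|+d^{-1/2})$, and $|q|\le1$. $\square$

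### C.2. Proof of Theorem 4.1 and Corollary 4.2

**A path of mixtures.** As in [11], we keep $\lambda\mu$ fixed along the path, but we also randomize its direction. Let $U$ have the uniform law $\pi$ on $\mathcal U$. Put $b=\ell\rho/2$ and $s=b\sqrt n$. For $t\in[2\rho/3,\rho]$, set
$$
f_{t,u}=\phi+\frac bt(\phi_{tu}-\phi),\qquad Q_t=\sum_u\pi(u)f_{t,u}^{\otimes n}.
$$
The parameter $(b/t,tu)$ belongs to $\Theta(\ell,\rho)$, and $f_{t,u}\ge\phi/4$.

Fix $t$, and write $f_u=f_{t,u}$ and $\dot f_u=\partial_tf_{t,u}$. Then $\int\dot f_u=0$ by domination, and
$$
\dot f_u=b\int_0^1y\,\big(\partial_\tau^2\phi_{\tau u}\big)\big|_{\tau=yt}\,dy .
$$
Lemma C.1 gives
$$
\int\frac{f_u^2}\phi\le1+Cb^2,\qquad
\Big|\int\frac{\dot f_u\dot f_{u'}}\phi\Big|\le Cb^2\Big(\langle u,u'\rangle^2+\frac1d\Big). \tag{C.1}
$$
The Fisher information $\int(\partial_tQ_t)^2/Q_t$ is the quantity $J_n$ of Appendix B.

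**Reduction to the posterior.** Let $\pi'$ be the posterior law of $U$ given the first $N=2n-1$ observations, and put $A=\sum_u\pi'(u)uu^{\top}-I/d$. The matrix $A$ has zero diagonal, so
$$
\sum_{u,u'}\pi'(u)\pi'(u')\langle u,u'\rangle^2=\|A\|_F^2+\frac1d .
$$
In particular, $\|A\|_F\le1$. By exchangeability, we may compute $\beta_{2n}$ with $a_{2n}$ in place of $a_1$. Bayes' formula and (C.1) then give
$$
\beta_{2n}=\mathbb E\int\frac{\big(\sum_u\pi'(u)\dot f_u\big)^2}{\sum_u\pi'(u)f_u}
\le Cb^2\Big(\mathbb E\|A\|_F^2+\frac1d\Big). \tag{C.2}
$$

**Control of the posterior.** The Hanson–Wright inequality [18, Section 6.2] implies that, for every nonzero matrix $A$ with zero diagonal,
$$
\sum_u\pi(u)\exp\big(c\,d\,u^\top Au/\|A\|_F\big)\le2 .
$$
Let $H=\mathrm{KL}(\pi',\pi)$. The entropy inequality [1] states that $\int F\,d\pi'\le H+\log\int e^Fd\pi$ for every $F$. Our matrix satisfies $\sum_u\pi'(u)u^\top Au=\|A\|_F^2$, so
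$$
c\,d\,\|A\|_F\le H+\log2 .
$$

To bound $H$, write $q_u=f_u^{\otimes N}$, $\bar q=\sum_u\pi(u)q_u$ and $q_0=\phi^{\otimes N}$, all evaluated at the sample. Then $H=\mathbb E[\log(q_U/\bar q)\mid\mathcal F_N]$. The inequalities of Jensen and Cauchy–Schwarz, followed by (C.1), give
$$
\mathbb Ee^{H/2}\le\mathbb E\sqrt{q_U/\bar q}
\le\Big(\mathbb E\frac{q_U}{q_0}\Big)^{1/2}\Big(\mathbb E\frac{q_0}{\bar q}\Big)^{1/2}
\le(1+Cb^2)^{N/2}\le e^{Cs^2}.
$$
By (A.2), $\mathbb E\|A\|_F^2\le C(1+s^4)/d^2$. Lemma B.1 and (C.2) now yield
$$
J_n\le Cs^2\min\Big\{1,\ \frac1d+\frac{s^4}{d^2}\Big\}\le C(1+\omega^{-2}),
\qquad\omega=\frac1s\Big(1+\frac d{s^2}\Big).
$$
For the last inequality, use the first term of the minimum when $s^2\ge d$, and the second when $s^2<d$. The bound is uniform in $t$.

**Proof of (4.2).** Take $\delta=c(\rho\wedge\omega)$, with $c\le1/3$ small enough. Then
$$
\int|Q_\rho-Q_{\rho-\delta}|\le\int_{\rho-\delta}^\rho\sqrt{J_n}\,dt\le1,
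$$
so the two laws are within total variation distance $1/2$. The corresponding proportions differ by at least $\ell\delta/(2\rho)$. Le Cam's method gives the lower bound $c\,\ell^2(1\wedge\omega^2/\rho^2)$, which is (4.2).

**Proof of (4.1).** Under the same two priors, the values of $\|\mu\|$ differ by $\delta$. Since $\omega\ge1/s$, the risk for $\mu$ is at least $c\min\{\rho^2,1/(n\ell^2\rho^2)\}$.

Next take $\lambda=\ell/2$ and $\mu=\mu_0+\epsilon u$, where $\|\mu_0\|=3\rho/4$, $u\in\mathcal U$ and $\epsilon\le\rho/4$. These parameters belong to $\Theta(\ell,\rho)$. Suppose two such shifts $\mu,\mu'$ differ in coordinate $j$ only. Then $|\varphi(\cdot-\mu_j)-\varphi(\cdot-\mu_j')|\le2\epsilon d^{-1/2}\bar\varphi$. Applying Lemma C.1 to the other coordinates, we get
$$
\chi^2(P_{\lambda,\mu},P_{\lambda,\mu'})\le2\lambda^2\int\frac{(\phi_\mu-\phi_{\mu'})^2}\phi\le\frac{C\ell^2\epsilon^2}d. \tag{C.3}
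$$
Choose $\epsilon=\min\{\rho/4,\ c\sqrt{d/n}/\ell\}$. By Pinsker's inequality, Assouad's method applies. It gives the lower bound $c\min\{\rho^2,d/(n\ell^2)\}$. The two bounds together prove (4.1).

**Reverse inequalities and corollary.** If $\varphi$ has variance $\sigma_0^2$, then $\sigma=\sigma_0\vee2M$ is a scale of $\phi$ in every dimension. On $\Theta(\ell,\rho)$, the estimator $0$ attains the first term of each minimum. Theorems 3.1 and 3.2, with Remark 3.1, give the second terms. They also give the upper bounds of Corollary 4.2, since its losses are bounded.

For the lower bounds of the corollary, take $\rho=M$. Use $\ell=1$ in (4.1), and $\ell=1\wedge(d^{1/3}/\sqrt n)$ in (4.2). $\square$

### C.3. Proof of Proposition 4.3

Let $\alpha=1/20$ and $\phi=(1-\alpha)\sum_{k\ge0}\alpha^k\gamma_{k\mu_0}$. On the unit ball, $|\Phi|\ge e^{-1/2}(1-\alpha)/(1+\alpha)>1/2$, so $\phi$ has scale $1$. Also $\phi\ge\alpha\phi_{\mu_0}$. By convexity of $(x,y)\mapsto x^2/y$,
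$$
\int\frac{(\phi_{\mu_0+a}-\phi_{\mu_0+a'})^2}\phi
\le\frac1\alpha\int\frac{(\phi_a-\phi_{a'})^2}\phi
\le\frac1\alpha\int\frac{(\gamma_a-\gamma_{a'})^2}\gamma .
$$
Thus (C.3) holds, with a universal constant, for $\lambda=\ell/2$ and the shifts $\mu_0+\epsilon u$ with $\epsilon\le1/2$. Projecting $\hat\mu$ on the ball of radius $1/2$ around $\mu_0$ does not increase the loss, and makes the truncation inactive. Assouad's method with $\epsilon=\min\{1/2,\ c\sqrt{d/n}/\ell\}$ gives the first bound.

For the second, note that $\int(\phi_{\mu_0}-\phi)^2/\phi\le1/\alpha$. Hence $\chi^2(P_{\lambda+\delta,\mu_0},P_{\lambda,\mu_0})\le2\delta^2/\alpha$ for $\lambda=\ell/2$. Le Cam's method with $\delta=\min\{\ell/2,\ c/\sqrt n\}$ concludes the proof. $\square$
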